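\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\ov}{\overline}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The one-vortex phase in the LLL]{The One-Vortex Phase in the Lowest Landau Level and a Sharp Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground states of the energy $8\pi\HH+\mu P$ of a rotating Bose--Einstein condensate in the lowest Landau level. V.~Schwinte showed that the centred vortex is the ground state on an interval $(\mu_0,1/2)$, for some $\mu_0\in[5/32,1/2)$. We prove that $0.1565<\mu_0<0.16$. In particular the vortex stops being a global minimizer strictly before it stops being a local one, and we deduce that the transition at $\mu_0$ is of first order. We then prove a sharp lower bound for the $L^4$ norm in the Bargmann--Fock space, whose optimizers are the Gaussian and the vortex.
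\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Physical modelling and motivations}
A weakly interacting Bose--Einstein condensate in a rotating harmonic trap is described by a wave function in the Bargmann--Fock space
$$\E=\{u(z)=f(z)e^{-|z|^2/2},\ f\text{ entire}\}\cap L^2(\C),$$
see \cite{ABN,GGT}. The zeros of $u$ are the vortices. The interaction energy, the mass and the angular momentum are
$$\HH(u)=\frac14\int_\C|u|^4,\qquad M(u)=\int_\C|u|^2,\qquad P(u)=\int_\C(|z|^2-1)|u|^2,$$
all integrals being taken for the Lebesgue measure. Ground states are the solutions of
\begin{equation}\label{pb}\tag{$\star$}
\min_{u\in\E,\ M(u)=1}\G_\mu(u),\qquad \G_\mu=8\pi\HH+\mu P,
\end{equation}
where $\mu>0$ decreases as the rotation gets faster. They are stationary waves of the Lowest Landau Level equation $i\partial_tu=\Pi(|u|^2u)$, with $\Pi$ the orthogonal projector onto $\E$. The two simplest candidates are the Gaussian and the centred vortex,
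$$\phi_0(z)=\frac1{\sqrt\pi}e^{-|z|^2/2},\qquad \phi_1(z)=\frac z{\sqrt\pi}e^{-|z|^2/2},$$
with energies $\G_\mu(\phi_0)=1$ and $\G_\mu(\phi_1)=\frac12+\mu$. In the numerical studies \cite{BR,KMP}, the ground state is first $\phi_0$, then $\phi_1$, and then has several vortices.

\subsection{Mathematical motivation}
G\'erard, Germain and Thomann \cite{GGT} proved that $\phi_0$ solves \eqref{pb} for $\mu\ge\sqrt3-1$, and that $\phi_1$ is a strict \emph{local} minimizer exactly for $\frac5{32}<\mu<\frac12$. Schwinte \cite{Sch} showed that $\phi_0$ is the only ground state for all $\mu>\frac12$, and classified the ground states at $\mu=\frac12$. The underlying inequality, which also follows from \cite{LS}, is
\begin{equation}\label{old}
8\pi\HH(u)\ge1-\tfrac12P(u)\qquad\text{if }M(u)=1.
\end{equation}
By a compactness argument, he also obtained a threshold $\mu_0\in[\frac5{32},\frac12)$ such that $\phi_1$ is the ground state for $\mu_0<\mu<\frac12$ and is not one for $\mu<\mu_0$ \cite[Theorem 1.7]{Sch}. That argument does not provide any explicit $\mu<\frac12$ for which $\phi_1$ is a ground state, and the case $\mu=\mu_0$ is left open in \cite[Remark 1.8]{Sch}. This raises the following questions:
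\begin{center}
Where is $\mu_0$? Is it equal to $\frac5{32}$? What happens at $\mu=\mu_0$?
\end{center}
The numerical critical frequency of \cite{BR}, as quoted in \cite[Section IV]{BB}, corresponds to $\mu_0\approx0.156$, which does not distinguish $\mu_0$ from $\frac5{32}=0.15625$. The recent work on the Thomas--Fermi limit and the Abrikosov constant \cite{NR,DS,Ch} concerns the regime $\mu\to0$. We know of no rigorous improvement of the bounds $\frac5{32}\le\mu_0<\frac12$.

\subsection{Main results}
\subsubsection{Global minimizers}
Our first result locates $\mu_0$ in an interval about a hundred times shorter, and answers the other two questions.

\begin{theorem}\label{th1}
The function $\phi_1$ is a global minimizer of \eqref{pb} if and only if $\mu_0\le\mu\le\frac12$, where
$$\frac5{32}<0.1565<\mu_0<0.16 .$$
For $\mu_0<\mu<\frac12$, and in particular for all $\mu\in[0.16,\frac12)$, it is the unique global minimizer up to a phase factor.
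\end{theorem}

We do not determine the exact value of $\mu_0$. The lower bound comes from a trial function. The upper bound and the uniqueness come from a global stability estimate, in which the $a_k$ are the coordinates of $u$ in the basis $(\phi_k)$ of Section~\ref{s2}.

\begin{theorem}\label{th2}
There is $c>0$ such that, for all $u\in\E$ with $M(u)=1$ and $P(u)<\infty$,
$$\G_{0.16}(u)-\G_{0.16}(\phi_1)\ge c\sum_{k\ne1}(k+1)|a_k|^2.$$
\end{theorem}

Let us outline the proof. As in \cite{CE,Sch}, the energy difference is a block diagonal quadratic form in the products $a_ka_\ell$. Its first blocks are indefinite. We subtract five squares of linear forms in the \emph{other} products $\ov{a_k}a_\ell$, chosen so that every block becomes non-negative. Only finitely many blocks are modified, and the proof comes down to eleven explicit matrices of order at most seven. Squares of both kinds are already used in \cite{GGT} for the bound $\sqrt3-1$, and in \cite{CE,Sch} through the magnetic momentum. In quantum information such sums are called decomposable witnesses \cite{DPS}.

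The strict inequality $\mu_0>\frac5{32}$ forces the transition to be of first order.

\begin{theorem}\label{th3}
\begin{enumerate}
\item For $\mu=\mu_0$, both $\phi_1$ and some function which is not a multiple of $\phi_1$ are global minimizers of \eqref{pb}.
\item There is $\delta>0$ such that, for $0<\mu\le\mu_0$, any global minimizer $u$ which is not a multiple of $\phi_1$ satisfies $P(u)\ge P(\phi_1)+\delta$ and has infinitely many zeros.
\end{enumerate}
\end{theorem}

For $\mu<\mu_0$, the assertion on the zeros is in \cite{Sch}.

\subsubsection{A sharp inequality}
Inequality \eqref{old} is optimal for $P\le1$ and is empty for $P\ge2$. The next result improves it for every $P>1$.

\begin{theorem}\label{th4}
For all $u\in\E$ such that $zu\in L^2(\C)$,
\begin{equation}\label{sharp}
2\pi\int_\C|u|^4\int_\C|z|^2|u|^2\ \ge\ \Big(\int_\C|u|^2\Big)^3,
\end{equation}
with equality if and only if $u$ is a multiple of $\phi_0$ or of $\phi_1$. Consequently, the minimum in \eqref{pb} is at least $2\sqrt\mu-\mu$ for every $\mu>0$, with equality exactly for $\mu=1$ and $\mu=\frac14$.
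\end{theorem}

\begin{remark}
Without the constraint $u\in\E$, the right-hand side of \eqref{sharp} has to be multiplied by the classical Thomas--Fermi factor $\frac89$. As $\mu\to0$, the asymptotics of \cite{NR,DS} give a minimum equivalent to $2\sqrt{8b\mu/9}\approx2.03\sqrt\mu$, where $b\approx1.1596$ is the Abrikosov constant. So our bound loses less than $2\%$ in that limit. These asymptotics are not used below.
\end{remark}

\subsubsection{Relation to the semi-classical approach}
In \cite{ABN,GGT,Sch} one also minimizes
$$E_h(v)=\int_\C\Big(|z|^2|v|^2+\frac{Na\Omega_h^2}2|v|^4\Big),\qquad \Omega_h^2=1-h^2,$$
over functions $v=fe^{-|z|^2/2h}$ of unit mass, with $f$ entire. For $u(z)=\sqrt h\,v(\sqrt hz)$ we have
$$E_h(v)=h+\frac{Na\Omega_h^2}{4\pi h}\G_\mu(u),\qquad\mu=\frac{4\pi h^2}{Na\Omega_h^2}.$$
Hence the unspecified constant $\kappa_1$ of \cite[Theorem 1.9]{Sch} can be taken equal to $0.16$, and cannot be taken equal to $0.1565$.

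\subsection{Plan of the paper}
Section~\ref{s2} collects notations and known results. Theorems~\ref{th1} and~\ref{th2} are proved in Section~\ref{s3}, Theorem~\ref{th3} in Section~\ref{s4}, and Theorem~\ref{th4} in Section~\ref{s5}.

\section{General Results and Notations}\label{s2}

\subsection{Structure of the energy}
The functions $\phi_k(z)=(\pi k!)^{-1/2}z^ke^{-|z|^2/2}$, $k\ge0$, form an orthonormal basis of $\E$. For $u=\sum a_k\phi_k$ one has (see \cite{GGT})
\begin{equation}\label{coord}
M=\sum_k|a_k|^2,\qquad P=\sum_kk|a_k|^2,\qquad
8\pi\HH=\sum_{j\ge0}\frac1{2^j}\Big|\sum_{k=0}^j\binom jk^{1/2}a_ka_{j-k}\Big|^2.
\end{equation}
By Cauchy--Schwarz, $8\pi\HH\le M^2$, so that $\E$ embeds continuously in $L^4(\C)$. We set
$$\Sigma=\{u\in\E:\ M(u)=1,\ P(u)<\infty\},\qquad D(u)=\sum_{k\ne1}(k+1)|a_k|^2,$$
and we introduce the homogeneous functional
$$W_\mu=8\pi\HH+\mu MP-\big(\tfrac12+\mu\big)M^2.$$
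On $\Sigma$,
\begin{equation}\label{affine}
W_\mu=\G_\mu-\G_\mu(\phi_1),\qquad W_\mu-W_\nu=(\mu-\nu)(P-1),\qquad|P-1|\le D.
\end{equation}

\subsection{Known results on stationary waves}\label{known}
Section~\ref{s4} uses the following facts from \cite[Theorem 6.1, Propositions 7.4 and 7.5]{GGT}.
\begin{enumerate}
\item For each $\mu>0$, \eqref{pb} has a global minimizer, and every minimizer is a stationary wave.
\item Up to phase and space rotations, a stationary wave of unit mass with finitely many zeros is either a magnetic translate $\phi_n^\alpha$ of some $\phi_n$, with $\alpha\in\C$, or a member of an explicit family $(\psi_b)_{b>0}$. One has $\HH(\phi_n^\alpha)=\HH(\phi_n)$, $P(\phi_n^\alpha)=n+|\alpha|^2$ and $P(\psi_b)=(1+b^2)^{-2}$.
\item For $n\ge2$, $\phi_n$ is never a local minimizer.
\end{enumerate}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s3}

\subsection{Preliminaries: five squares}
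We define five real sequences by the table below. The decimal numbers are exact, and all terms of index $k\ge9$ are zero.
$$\begin{array}{c|ccccccccc}
k&0&1&2&3&4&5&6&7&8\\\hline
\alpha_k&-2.019&0&0.647&1.139&1.278&1.185&0.89&0.62&0.25\\
p_k&6\sqrt2/2.673&2.673&2.2765&1.6356&1.0566&0.58&0.37&0.13&0\\
q_k&0&0.88&1.435&2.023&2.5&3.1&3.3&1.3&0\\
v_k&1.616&1.959&2.2735&2.1&1.8&1.3&0.9&0.4&0\\
w_k&0.72&1.122&1.82&2.3&2.2&2&1.4&0&0
\end{array}$$
They were chosen block after block, so as to nearly cancel the blocks $j\le5$ below while keeping the next ones positive. Let
\begin{multline*}
R(u)=\Big|\sum_k\alpha_k|a_k|^2\Big|^2+\Big|\sum_kp_k\ov{a_k}a_{k+1}\Big|^2+\Big|\sum_kq_k\ov{a_k}a_{k+1}\Big|^2\\
+\Big|\sum_kv_k\ov{a_k}a_{k+2}\Big|^2+\Big|\sum_kw_k\ov{a_k}a_{k+3}\Big|^2.
\end{multline*}
Set
$$\Gamma^0_{k\ell}=\alpha_k\alpha_\ell,\qquad\Gamma^1_{k\ell}=p_kp_\ell+q_kq_\ell,\qquad\Gamma^2_{k\ell}=v_kv_\ell,\qquad\Gamma^3_{k\ell}=w_kw_\ell,$$
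and $\Gamma^d=0$ for every other integer $d$. For $0\le k,\ell\le j$, define
\begin{equation}\label{N}
N^{(j)}_{k\ell}=\frac{12}{2^j}\binom jk^{1/2}\binom j\ell^{1/2}+(0.96j-7.92)\,\delta_{k\ell}-\Gamma^{\,j-k-\ell}_{k\ell}.
\end{equation}
Finally, let $S^{(j)}$ be the real symmetric matrix
\begin{equation}\label{S}
S^{(j)}_{k\ell}=\sum_{k'\in\{k,j-k\}}\ \sum_{\ell'\in\{\ell,j-\ell\}}N^{(j)}_{k'\ell'},\qquad0\le k,\ell\le j/2,
\end{equation}
where the set $\{k,j-k\}$ has a single element if $k=j/2$.

\begin{lemma}\label{ident}
For $u\in\Sigma$, we have
$$12\,W_{0.16}(u)=R(u)+\sum_{j\ge0}Z_j,\qquad Z_j=\sum_{0\le k,\ell\le j/2}S^{(j)}_{k\ell}\,\ov{a_ka_{j-k}}\,a_\ell a_{j-\ell}.$$
\end{lemma}

\begin{proof}
For fixed $j$, write $x_k=a_ka_{j-k}$. Then $M^2=\sum_j\sum_{k=0}^j|x_k|^2$ and $MP=\sum_j\frac j2\sum_{k=0}^j|x_k|^2$. By \eqref{coord}, $12W_{0.16}$ is therefore the sum over $j$ of the quadratic forms in $(x_k)_{0\le k\le j}$ given by the first two terms of \eqref{N}. For a finitely supported real sequence $(\gamma_k)$ and $d\ge0$,
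$$\Big|\sum_k\gamma_k\ov{a_k}a_{k+d}\Big|^2=\sum_{k,\ell}\gamma_k\gamma_\ell\,\ov{a_ka_{\ell+d}}\;a_\ell a_{k+d},$$
and the general term is $\gamma_k\gamma_\ell\ov{x_k}x_\ell$ in the block $j=k+\ell+d$. Thus $12W_{0.16}-R=\sum_j\sum_{k,\ell}N^{(j)}_{k\ell}\ov{x_k}x_\ell$. We conclude with $x_k=x_{j-k}$.
\end{proof}

\subsection{Study of the matrices $S^{(j)}$}

\begin{lemma}\label{low}
We have $S^{(2)}=\operatorname{diag}(0.00113,\,0)$. For $0\le j\le13$ and $j\ne2$, the matrix $S^{(j)}$ is positive definite.
\end{lemma}

\begin{proof}
\underline{Step 1: The blocks $j\le2$.} We find $S^{(0)}=4.08-\alpha_0^2>0.003$ and $S^{(1)}=10.08-p_0^2>0.002$. Moreover
$$S^{(2)}_{00}=-2\alpha_0\alpha_2-v_0^2=0.00113,\qquad S^{(2)}_{01}=6\sqrt2-p_0p_1=0,\qquad S^{(2)}_{11}=0.$$

\underline{Step 2: Reduction to integer matrices.} Let $n_j=5$ for $3\le j\le5$, $n_j=3$ for $6\le j\le9$, $n_{10}=2$, and $n_j=1$ for $11\le j\le13$. Let $K_j$ be obtained by rounding each entry of $10^{n_j}S^{(j)}$ to the nearest integer. For example, \eqref{N} and \eqref{S} give
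\begin{align*}
S^{(6)}_{22}&=11.25-4.32-2\alpha_2\alpha_4-v_2^2=0.10746\ldots,\\
S^{(7)}_{23}&=\tfrac38\sqrt{735}-v_2v_3-p_2p_4-q_2q_4=-0.60061\ldots
\end{align*}
The upper triangles of the symmetric matrices $K_j$ are
$$K_3=\sm{88&-5\\&67},\qquad K_4=\sm{56&4&26\\&232&58\\&&139},\qquad K_5=\sm{4503&-1&3942\\&112&62\\&&4446},$$
$$K_6=\sm{24&-4&-4&21\\&180&49&-6\\&&107&-131\\&&&293},\qquad
K_7=\sm{479&-182&-382&635\\&225&268&-237\\&&629&-601\\&&&1046},$$
$$K_8=\sm{717&118&-462&-37&784\\&1020&-1087&1422&-250\\&&3618&-2530&58\\&&&2911&-916\\&&&&1408},\qquad
K_9=\sm{1534&281&-84&-149&1052\\&2284&196&815&913\\&&4013&-422&-646\\&&&1998&-1355\\&&&&2857},$$
$$K_{10}=\sm{341&15&31&51&68&37\\&383&99&84&58&118\\&&515&128&251&-114\\&&&757&-490&135\\&&&&769&-297\\&&&&&323},\qquad
K_{11}=\sm{53&1&2&3&4&5\\&55&6&10&14&17\\&&66&22&22&12\\&&&86&26&0\\&&&&66&-18\\&&&&&41},$$
$$K_{12}=\sm{72&0&1&2&3&3&2\\&73&3&6&9&11&6\\&&80&14&21&27&14\\&&&98&39&41&-6\\&&&&124&-4&23\\&&&&&133&-54\\&&&&&&55},\qquad
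K_{13}=\sm{91&0&1&1&2&2&2\\&92&2&4&6&8&9\\&&96&9&14&19&21\\&&&108&26&36&41\\&&&&133&56&27\\&&&&&121&34\\&&&&&&70}.$$
The matrix $10^{n_j}S^{(j)}-K_j$ has order at most $7$ and entries bounded by $\frac12$, so its operator norm is less than $5$. It is thus enough to show that $K_j-5I$ is positive definite.

\underline{Step 3: Gaussian elimination.} The successive pivots of $K_j-5I$, that is, the ratios of its consecutive leading principal minors, are as follows, up to an error smaller than $1$.
$$\begin{array}{c|l||c|l}
j&\text{pivots}&j&\text{pivots}\\\hline
3&83,\ 62&9&1529,\ 2227,\ 3983,\ 1595,\ 164\\
4&51,\ 227,\ 107&10&336,\ 377,\ 482,\ 705,\ 185,\ 96\\
5&4498,\ 107,\ 949&11&48,\ 50,\ 60,\ 72,\ 46,\ 14\\
6&19,\ 174,\ 88,\ 84&12&67,\ 68,\ 75,\ 90,\ 99,\ 96,\ 15\\
7&474,\ 150,\ 218,\ 149&13&86,\ 87,\ 91,\ 102,\ 120,\ 84,\ 42\\
8&712,\ 995,\ 2288,\ 322,\ 197&&
\end{array}$$
They are all positive, and Sylvester's criterion applies.
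\end{proof}

\begin{lemma}\label{high}
For $j\ge14$, we have $Z_j\ge(0.96j-13.17)\sum_{k=0}^j|a_ka_{j-k}|^2$.
\end{lemma}

\begin{proof}
The first term of \eqref{N} defines a non-negative form. With $x_k=a_ka_{j-k}$, the form $\sum_{k,\ell}\Gamma^{j-k-\ell}_{k\ell}\ov{x_k}x_\ell$ vanishes for $j\ge17$, and otherwise equals
\begin{align*}
j=14:\quad&1.255|x_6|^2+0.3844|x_7|^2+2\re\big(2.8\,\ov{x_5}x_6+0.52\,\ov{x_5}x_7+4.3381\,\ov{x_6}x_7\big),\\
j=15:\quad&1.96|x_6|^2+2.0169|x_7|^2+0.72\re(\ov{x_6}x_7),\\
j=16:\quad&0.16|x_7|^2+0.0625|x_8|^2.
\end{align*}
Using $2|xy|\le|x|^2+|y|^2$, the first expression is at most $3.32|x_5|^2+8.4|x_6|^2+5.25|x_7|^2$. Since $x_5=x_9$ and $x_6=x_8$, this is at most $5.25\sum_{k=0}^j|x_k|^2$. The other two expressions satisfy the same bound. It remains to note that $7.92+5.25=13.17$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th2}]
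We have $R\ge0$ and $0.96\cdot14>13.17$. By Lemmas~\ref{ident}, \ref{low} and~\ref{high}, there is $c>0$ such that, on $\Sigma$,
\begin{equation}\label{coer}
W_{0.16}(u)\ge c\sum_{(k,\ell)\ne(1,1)}(1+k+\ell)|a_k|^2|a_\ell|^2\ge c\,D(u).
\end{equation}
This is the claim, by \eqref{affine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $J$ be the set of real $\mu$ such that $W_\mu\ge0$ on $\Sigma$. As $W_\mu$ is affine in $\mu$, $J$ is a closed interval. It contains $\frac12$ by \eqref{old}, and no larger number since $W_\mu(\phi_0)=\frac12-\mu$. By \eqref{affine} and \eqref{coer}, it contains $0.16-c$.

Now take $u=\sqrt5\,\phi_0+\sqrt{13}\,\phi_2-\sqrt2\,\phi_4$. (Trial states on these three modes appear in \cite[Section III.D]{KMP}.) Then $M(u)=20$, $P(u)=34$, and the terms $j=0,2,4,6,8$ of \eqref{coord} give
$$8\pi\HH(u)=25+65+\frac{(13\sqrt6-2\sqrt{10})^2}{16}+\frac{195}8+\frac{35}{32}=\frac{5803}{32}-\frac{13}2\sqrt{15}.$$
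Hence $W_\mu(u)=280\mu-\frac{597}{32}-\frac{13}2\sqrt{15}$. By homogeneity, $J=[\mu_0,\frac12]$ with
$$0.16>\mu_0\ge\frac{597+208\sqrt{15}}{8960}=0.15653\ldots$$
Finally, any $\mu\in(\mu_0,\frac12)$ can be written as $0.16\,\theta+(1-\theta)\nu$ with $0<\theta\le1$ and $\nu\in\{\mu_0,\frac12\}$. Then $W_\mu\ge\theta cD$ on $\Sigma$, and $D$ vanishes only on the multiples of $\phi_1$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s4}

We need the local minimality of $\phi_1$ from \cite[Proposition 7.4]{GGT} in a quantitative form, so we recall its proof.

\begin{lemma}\label{local}
Let $\frac5{32}<\mu<\frac12$. There are $\gamma,\eta>0$ such that $W_\mu(u)\ge\gamma D(u)$ for all $u\in\Sigma$ with $D(u)\le\eta$.
\end{lemma}

\begin{proof}
If $D(u)$ is small, then $|a_1|$ is close to $1$. By homogeneity we may consider $\tilde u=u/a_1=\phi_1+\sum_{k\ne1}b_k\phi_k$. By \eqref{coord} and the embedding $\E\subset L^4$,
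\begin{multline*}
W_\mu(\tilde u)=(1-\mu)|b_0|^2+\big(\tfrac12+\mu\big)|b_2|^2+\sqrt2\re(b_0b_2)\\
+\sum_{k\ge3}(k-1)(\mu-\nu_k)|b_k|^2+O\big(D(\tilde u)^{3/2}\big),
\end{multline*}
where $\nu_k=\big(1-(k+1)2^{1-k}\big)/(k-1)$. The form in $(b_0,b_2)$ is positive definite, because $(1-\mu)(\frac12+\mu)>\frac12$. The numbers $\nu_3,\dots,\nu_7$ are $0,\frac18,\frac5{32},\frac5{32},\frac7{48}$, and $\nu_k\le\frac17$ for $k\ge8$. So the quadratic part dominates a positive multiple of $D(\tilde u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Since $\mu_0>\frac5{32}$, Lemma~\ref{local} applies at $\mu_0$. Let $\gamma,\eta$ be its constants.

\underline{Step 1: A second minimizer.} Let $\mu_n<\mu_0$ tend to $\mu_0$, and let $u_n$ be a global minimizer for $\mu_n$. Then $W_{\mu_n}(u_n)<0$, so \eqref{affine} gives $W_{\mu_0}(u_n)<(\mu_0-\mu_n)D(u_n)$. Therefore $D(u_n)>\eta$ as soon as $\mu_0-\mu_n\le\gamma$.

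From $\G_{\mu_n}(u_n)\le\frac12+\mu_n$ we see that $P(u_n)$ is bounded. By \eqref{coord}, a subsequence converges in $L^2$, hence in $L^4$, to some $u_*\in\Sigma$. By Fatou's lemma,
$$\tfrac12+\mu_0\le\G_{\mu_0}(u_*)\le\liminf\G_{\mu_n}(u_n)\le\limsup\G_{\mu_n}(u_n)\le\tfrac12+\mu_0.$$
Thus $u_*$ is a global minimizer for $\mu_0$, and $P(u_n)\to P(u_*)$. As $D=P+M-2|a_1|^2$, we get $D(u_*)\ge\eta$. This proves (i).

\underline{Step 2: The jump of $P$.} Let $u$ be a global minimizer for $\mu_0$ with $D(u)>0$. Since $W_{\mu_0}(u)=0$, we have $D(u)>\eta$. By \eqref{affine} and \eqref{coer},
$$(0.16-\mu_0)(P(u)-1)=W_{0.16}(u)\ge c\eta,$$
so $P(u)\ge1+\delta$ with $\delta=c\eta/(0.16-\mu_0)$. If instead $u$ is a global minimizer for some $\mu<\mu_0$, we add the inequalities $\G_\mu(u)\le\G_\mu(u_*)$ and $\G_{\mu_0}(u_*)\le\G_{\mu_0}(u)$, and obtain $P(u)\ge P(u_*)\ge1+\delta$.

\underline{Step 3: The zeros.} Suppose that such a minimizer has finitely many zeros. We apply Section~\ref{known}. Since $P(u)>1$, $u$ is some $\phi_n^\alpha$ up to symmetries. Minimality forces $\alpha=0$, and then $n\ge2$, which is excluded.
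\end{proof}

\section{Proof of Theorem \ref{th4}}\label{s5}

For $u\in\Sigma$, inequality \eqref{sharp} reads $8\pi\HH(u)(1+P(u))\ge1$. Small values of $P$ are covered by \eqref{old} and Theorem~\ref{th2}. For the others, we decompose $u\otimes u$ according to the relative angular momentum, as is done for Haldane's pseudopotentials \cite{Hal}. We then use positivity in Fourier space, in the spirit of the linear programming bounds of \cite{CK}. Bounds of that type are applied to periodic states of the lowest Landau level in \cite{DS,Ch}.

\subsection{Relative angular momentum}
The Laguerre polynomials are given by $L_0=1$, $L_1=1-x$ and
\begin{equation}\label{rec}
(m+1)L_{m+1}=(2m+1-x)L_m-mL_{m-1}.
\end{equation}
They are orthonormal in $L^2((0,\infty),e^{-x}dx)$. For $x\ge0$ they satisfy \cite[(5.4.1) and (7.21.3)]{Sz}
\begin{equation}\label{lag}
\frac1{m!}\int_0^\infty J_0(2\sqrt{xy})\,y^me^{-y}\,dy=e^{-x}L_m(x),\qquad|L_m(x)|\le e^{x/2},
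\end{equation}
where $J_0$ is the Bessel function. We write $\rho=|u|^2$ and $\widehat\rho(\xi)=\int e^{-i\xi\cdot z}\rho$.

\begin{lemma}\label{pair}
Let $u\in\Sigma$. There are numbers $r_m\ge0$, vanishing for odd $m$, such that
$$\sum_mr_m=1,\qquad\sum_mmr_m\le P(u),\qquad r_0=8\pi\HH(u),$$
and such that the mean of $|\widehat\rho|^2$ on the circle $|\xi|^2=2x$ is $e^{-x}\sum_mr_mL_m(x)$. In particular, $\sum_mr_mL_m(x)\ge0$ for all $x\ge0$.
\end{lemma}

\begin{proof}
The function $U(s,t)=u\big(\frac{s+t}{\sqrt2}\big)u\big(\frac{s-t}{\sqrt2}\big)$ has norm $1$ in $L^2(\C^2)$, and is an entire function times $e^{-(|s|^2+|t|^2)/2}$. Write $U=\sum_mg_m(s)\phi_m(t)$ and $r_m=\|g_m\|_{L^2}^2$. Since $U$ is even in $t$, $r_m=0$ for odd $m$. Taking $t=0$ gives $g_0(s)=\sqrt\pi\,u(s/\sqrt2)^2$, whence $r_0=2\pi\int|u|^4$.

For a radial function $\chi$ which is bounded or non-negative, angular integration gives
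$$\iint\chi(t)|U|^2=\sum_mr_m\int\chi|\phi_m|^2.$$
With $\chi=|t|^2$ we obtain $\sum(m+1)r_m=1+P(u)-|\int z\rho|^2$. Finally $|\widehat\rho(\xi)|^2=\iint e^{-i\sqrt2\,\xi\cdot t}|U|^2$. Its mean on the circle corresponds to $\chi(t)=J_0(2\sqrt x\,|t|)$, and we apply \eqref{lag}.
\end{proof}

\subsection{Intermediate values of $P$}

\begin{lemma}\label{lines}
On $\Sigma$, we have $8\pi\HH\ge0.501-0.085P$ and $8\pi\HH\ge0.426-0.058P$.
\end{lemma}

\begin{proof}
Set
\begin{align*}
A_m&=0.46\,L_m(1.2)+0.039\,L_m(3),&A'_m&=\delta_{m0}+0.085m-0.501,\\
B_m&=0.49\,L_m(1)+0.084\,L_m(2.6),&B'_m&=\delta_{m0}+0.058m-0.426.
\end{align*}
By Lemma~\ref{pair}, $\sum r_mA_m\ge0$ and $\sum r_mA'_m\le8\pi\HH+0.085P-0.501$, and likewise for $B$. So it suffices to show that $A_m\le A_m'$ and $B_m\le B'_m$ for all even $m$.

Both are equalities for $m=0$. The bound in \eqref{lag} gives $A_m\le1.02$ and $B_m\le1.12$, which settles $m\ge18$ and $m\ge28$ respectively. The remaining values follow from \eqref{rec}. We list them with $A_m$ and $B_m$ rounded upwards.
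$$\begin{array}{c|cccccccc}
m&2&4&6&8&10&12&14&16\\\hline
A_m&-0.332&-0.197&0.007&0.155&0.226&0.209&0.115&-0.018\\
A'_m&-0.331&-0.161&0.009&0.179&0.349&0.519&0.689&0.859\\\hline
B_m&-0.313&-0.216&-0.0786&0.028&0.129&0.209&0.233&0.184\\
B'_m&-0.310&-0.194&-0.078&0.038&0.154&0.270&0.386&0.502
\end{array}$$
For $m=18,20,22,24,26$, the values of $B_m$ are $0.077$, $-0.054$, $-0.171$, $-0.244$, $-0.261$, while $B'_m>0.6$.
\end{proof}

\begin{remark}
The same argument gives the weaker bound $\mu_0\le\frac15$ without the matrices of Section~\ref{s3}. Indeed $\frac3{10}L_m(2)\le\delta_{m0}+\frac m5-\frac7{10}$ for even $m$. For $m=0,2,4,6$ this follows from $L_m(2)=1,-1,\frac13,\frac{37}{45}$, and for $m\ge8$ from $L_m(2)\le e$. Hence $W_{1/5}\ge0$.
\end{remark}

\subsection{Large values of $P$}

\begin{lemma}\label{large}
Let $u\in\Sigma$ and $V=P(u)+\frac97$. Then
$$8\pi\HH(u)\ge\frac{245}{212}\Big(\frac8{9V}+\frac3{20V^2}\Big).$$
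\end{lemma}

\begin{proof}
By density we may assume that $u=fe^{-|z|^2/2}$ with $f$ a polynomial.

\underline{Step 1: An identity for $\HH$.} Consider the polynomial
$$T(x)=1+\frac{39}{212}L_1(x)-\frac6{212}L_3(x)=\frac{245}{212}\Big(1-\frac x7\Big)^2\Big(1+\frac x5\Big),$$
and let $\sigma=\rho+\frac1{14}\Delta\rho$. We have $r_1=r_3=0$. Orthogonality, Lemma~\ref{pair} and Plancherel's formula then give
\begin{equation}\label{id}
\begin{split}
8\pi\HH(u)=r_0&=\int_0^\infty T(x)e^{-x}\sum_mr_mL_m(x)\,dx=\frac1{2\pi}\int T\Big(\frac{|\xi|^2}2\Big)|\widehat\rho(\xi)|^2\,d\xi\\
&=\frac{245}{212}\cdot2\pi\int_\C\Big(\sigma^2+\frac1{10}|\nabla\sigma|^2\Big).
\end{split}
\end{equation}
The exchange of sum and integral is justified by \eqref{lag}. Since $\Delta\rho=4\big(|f'-\ov zf|^2-|f|^2\big)e^{-|z|^2}$,
$$\sigma=\Big(\frac57|f|^2+\frac27|f'-\ov zf|^2\Big)e^{-|z|^2}\ge0.$$
Integration by parts gives $\int\sigma=1$ and $\int|z|^2\sigma=V$.

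\underline{Step 2: Two moment inequalities.} As $\sigma\ge0$,
$$2V=\int(3V-|z|^2)\sigma\le\big\|(3V-|z|^2)_+\big\|_{L^2}\|\sigma\|_{L^2}=(9\pi V^3)^{1/2}\|\sigma\|_{L^2},$$
so that $2\pi\int\sigma^2\ge\frac8{9V}$. Next, the $C^{1,1}$ function $\psi=(4V-|z|^2)_+^2$ satisfies $-\Delta\psi\ge16(2V-|z|^2)$ almost everywhere, and $\int|\nabla\psi|^2=\frac{1024\pi}3V^4$. Hence
$$16V\le\int\nabla\psi\cdot\nabla\sigma\le\Big(\frac{1024\pi}3V^4\Big)^{1/2}\|\nabla\sigma\|_{L^2},$$
so that $2\pi\int|\nabla\sigma|^2\ge\frac3{2V^2}$. We insert both bounds in \eqref{id}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th4}]
By homogeneity, let $u\in\Sigma$. Write $P=P(u)$ and $Y=8\pi\HH(u)(1+P)$.

If $0\le P\le1$, then \eqref{old} gives $Y\ge1+\frac12P(1-P)$.

If $1\le P\le2.12$, then Theorem~\ref{th2} gives
$$Y\ge(0.66-0.16P)(1+P)=1+0.16(P-1)(2.125-P).$$

If $2.12\le P\le3.52$, we use Lemma~\ref{lines}. The concave function $(0.501-0.085P)(1+P)$ exceeds $1.0005$ at $P=2.12$ and at $P=2.78$. So does $(0.426-0.058P)(1+P)$ at $P=2.78$ and at $P=3.52$. Thus $Y>1$.

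If $P\ge3.52$, then $V>4.8$ and $1+P=V-\frac27$. Lemma~\ref{large} gives
$$Y\ge\frac{245}{212}\Big(\frac89-\frac{131}{1260\,V}-\frac3{70\,V^2}\Big)\ge\frac{245}{212}\cdot0.86536>1.$$

This proves \eqref{sharp}, and shows that equality requires $P\in\{0,1\}$. If $P=0$, then $u$ is a multiple of $\phi_0$. If $P=1$ and $Y=1$, then $W_{0.16}(u)=0$, and $u$ is a multiple of $\phi_1$ by Theorem~\ref{th2}. Conversely, both functions satisfy $Y=1$.

Finally, $\G_\mu(u)+\mu\ge(1+P)^{-1}+\mu(1+P)\ge2\sqrt\mu$, with equality if and only if $Y=1$ and $\mu=(1+P)^{-2}$. Since the minimum in \eqref{pb} is attained, the last assertion follows.
\end{proof}

\end{document}
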